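\documentclass[prl,showkeys,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Limits on Intervalley Electron-Phonon Energy Relaxation in
Many-Valley Semiconductors at Arbitrary Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theory of intervalley electron-phonon energy relaxation beyond
the semiclassical long wavelength limit where the $T^{6}$ law was obtained.
In kinetic theory with arbitrary valley shape, elastic collisions,
Fermi-liquid interaction and screening, the law is an upper bound at all
temperatures, and the true energy flow rate is at least a fraction
$1/(1+T^{2}/T_{*}^{2})$ of it. For independent electrons with arbitrary
disorder we express the rate exactly through the distribution of electron
displacements. We prove that it cannot exceed a universal $T^{5}$ ceiling
times a logarithm of the sample size, and that this order is attained. If the
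electrons spread at most diffusively, the size drops out and the low
temperature exponent is at least five. A weaker ceiling holds for arbitrary
interactions. For heavily doped Si we estimate $T_{*}\approx 1$ K.
\end{abstract}

\keywords{electron-phonon interaction, hot electrons, many-valley
semiconductors, strong disorder}
\maketitle

Below 1 K the electrons of a solid are easily driven far above the lattice
temperature, as Roukes \textit{et al.} demonstrated four decades ago
\cite{roukes}. The electron-phonon (e-ph) energy flow rate $F(T)$ that opposes
this overheating limits the performance of hot electron detectors and
electronic coolers. In doped Si it can be changed by more than an order of
magnitude by straining the crystal \cite{muhonen}. It is therefore useful to
know what range of values is open to it.

The theory has advanced one regime at a time, according to whether the phonon
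wavevector $q$ is above or below the inverse mean free path $1/\ell$. In a
single valley, diffusion strengthens the deformation potential coupling
\cite{sergeev}. Prunnila \textit{et al.} \cite{source} showed that with several
valleys part of the coupling escapes screening and gives
$F\propto\tau_{iv}T^{6}$, where $\tau_{iv}$ is the elastic intervalley
scattering time. They assumed free electrons, $\omega\tau_{iv}\ll 1$ and
$q^{2}D\tau_{iv}\ll 1$, where $D$ is the diffusion coefficient. They also noted
that their samples, with $k_{F}\ell\approx 3.6$, strain the semiclassical
picture. A later mean field theory for isotropic valleys added a $T^{5}$ law in
the pure limit and a $T^{4}$ law when diffusion outruns intervalley scattering
\cite{prunnila}, and the mechanism was extended to spin subbands \cite{shtyk}.
At stronger disorder, weak localization corrections to the ultrasonic
attenuation are known \cite{sota}. Using an ansatz for the wave functions,
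Feigel'man and Kravtsov found a large multifractal enhancement of cooling near
the mobility edge \cite{feigelman}. These works do not say how large such
enhancements can become.

Here we derive bounds on $F(T)$ that do not require any of these limits. We
write $F$ in the form of the $T^{6}$ law, with an effective time $\tau_{*}(T)$
in place of $\tau_{iv}$. We first enclose $\tau_{*}$ from both sides in kinetic
theory, for any $q\ell$ and $\omega\tau_{iv}$ [Eq.~(\ref{twosided})]. We then
drop the kinetic equation and prove our main result: for independent electrons
with any disorder, $\tau_{*}$ is at most a few times $\hbar/k_{B}T$, apart from
a logarithm that cannot be removed [Eqs.~(\ref{ceiling}) and
(\ref{tauceiling})]. Finally we allow arbitrary interactions
[Eq.~(\ref{interacting})]. As in the earlier work, the e-ph coupling is treated
in lowest order and the phonons are bulk acoustic modes.

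Consider a cubic crystal of mass density $\rho$ with $L$ equivalent uniaxial
valleys, whose axes are $\bm{a}_{l}$. A mode $\lambda$ with direction
$\hat{\bm{q}}$, polarization $\bm{e}$ and frequency $\omega=v_{\lambda}q$ shifts
valley $l$, per unit strain, by \cite{herring}
\begin{equation}
\xi_{l}=\Xi_{u}\left[(\bm{a}_{l}\cdot\hat{\bm{q}})(\bm{a}_{l}\cdot\bm{e})
-\tfrac{1}{3}\hat{\bm{q}}\cdot\bm{e}\right].
\label{xi}
\end{equation}
We have left out the shift common to all valleys, which is screened, so that
$\sum_{l}\xi_{l}=0$. We write $\phi_{\lambda}=L^{-1}\sum_{l}\xi_{l}^{2}$. The
coupling acts in a sample of any shape, with volume $V$ and diameter $R$. The
mode couples to $\hat{U}=\sum_{l}\int_{V}d^{3}r\,n_{l}(\bm{r})U_{l}(\bm{r})$,
where $n_{l}$ is the density in valley $l$ and
$U_{l}=\xi_{l}e^{i\bm{q}\cdot\bm{r}}$.

Let $|i\rangle$ be the exact many-electron states, with energies $E_{i}$ and
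Gibbs weights $p_{i}$ at the electron temperature $T$, and let
$\hbar\omega_{ij}=E_{i}-E_{j}$. The golden rule gives the power per volume
emitted into empty phonon modes,
\begin{align}
F(T)&=\frac{1}{2\pi\rho V}\sum_{\lambda}\sum_{E_{i}>E_{j}}p_{i}\,\omega_{ij}^{4}
\left\langle\frac{|\langle j|\hat{U}^{\dagger}|i\rangle|^{2}}
{v_{\lambda}^{5}}\right\rangle_{\Omega}\notag\\
&=\frac{\hbar}{2\pi^{2}\rho}\sum_{\lambda}\int_{0}^{\infty}d\omega\,
\omega^{4}N(\omega)
\left\langle\frac{\chi''}{v_{\lambda}^{5}}\right\rangle_{\Omega}.
\label{golden}
\end{align}
Here $\langle\ \rangle_{\Omega}$ averages over $\hat{\bm{q}}$, $N$ is the Bose
function, $\chi''$ is the absorptive response to $\hat{U}$ per volume, and $q$
is evaluated at the transition frequency. This is the standard starting point
\cite{kogan,prunnila}. If the phonons have a temperature $T_{ph}\leq T$, their
Bose function is subtracted from $N$. The net flow then satisfies
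$0\leq P\leq F(T)$, and it equals $F(T)-F(T_{ph})$ when $\chi''$ does not depend
on temperature.

We define $\tau_{*}$ by
\begin{equation}
F(T)=\frac{B_{5}\,\nu\,\tau_{*}}{2\pi^{2}\rho\hbar^{5}}
\sum_{\lambda}\left\langle\frac{\phi_{\lambda}}{v_{\lambda}^{5}}
\right\rangle_{\Omega}(k_{B}T)^{6},
\label{def}
\end{equation}
where $\nu$ is the total density of states and
$B_{n}=\int_{0}^{\infty}dx\,x^{n}/(e^{x}-1)$, so $B_{5}=8\pi^{6}/63$. The result
of Ref.~\cite{source} is $\chi''=\nu\phi_{\lambda}\omega\tau_{iv}$, that is,
$\tau_{*}=\tau_{iv}$. For isotropic phonons put
$c=\bm{a}_{l}\cdot\hat{\bm{q}}$. Then $\xi_{l}^{2}/\Xi_{u}^{2}$ is
$(c^{2}-\frac{1}{3})^{2}$ for the longitudinal mode, and it sums to
$c^{2}(1-c^{2})$ over the two transverse modes. The mode sum in
Eq.~(\ref{def}) is thus $\Xi_{u}^{2}(2/15v_{T}^{5}+4/45v_{L}^{5})$ \cite{note}.

We begin with the Landau-Silin kinetic theory of a homogeneous degenerate
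system. For functions on the Fermi surface, which includes all valleys, let
$(a,b)$ be $\nu$ times the Fermi surface average of $a^{*}b$. Suppose that the
distribution changes by $-y\,\partial f/\partial\varepsilon$. The quasiparticle
energy then changes by $\xi+\hat{A}y$. The operator $\hat{A}$ contains the
Landau interaction and the Coulomb term, and the latter acts only on constant
functions. The deviation from local equilibrium, $w=y+\xi+\hat{A}y$, obeys
\begin{equation}
-i\omega y+i\bm{q}\cdot\bm{v}\,w=-\hat{C}w,
\label{kinetic}
\end{equation}
where $\bm{v}$ is the quasiparticle velocity and $\hat{C}$ is the elastic
collision operator. We assume that $\hat{A}$ and $\hat{C}$ are self-adjoint and
commute with the cubic group, including inversion, and that
$\hat{X}=(1+\hat{A})^{-1}$ is bounded. The operator $\hat{C}$ annihilates
constants. On their orthogonal complement we take it to be positive, with a
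bounded inverse. No relaxation time approximation is made, and the crystal may
be elastically anisotropic.

Put $b=\hat{X}\xi$ and $\hat{B}=\bm{q}\cdot\bm{v}-\omega\hat{X}$. Since
$y=\hat{X}(w-\xi)$, Eq.~(\ref{kinetic}) gives $w=-i\omega z$ with
$(\hat{C}+i\hat{B})z=b$. The response is
$\chi=-(\xi,y)=(\xi,b)+i\omega(b,z)$. Because $\hat{B}$ is self-adjoint,
\begin{equation}
\chi''/\omega=\mathrm{Re}\,(b,z)=(z,\hat{C}z).
\label{diss}
\end{equation}
The function $\xi$ is even and belongs to a nontrivial irreducible
representation, $E_{g}$ in Si and $T_{2g}$ in Ge. The same is true of $b$, of
$\psi=\hat{C}^{-1}b$ and of $\hat{X}\psi$. All of them are orthogonal to
constants and independent of the Coulomb term. By Schur's lemma
$\eta\equiv(b,\hat{C}^{-1}b)=\nu\phi_{\lambda}\tau_{0}$, with the same time
$\tau_{0}$ for every mode.

For any $\zeta$ orthogonal to constants, the Schwarz inequality and
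Eq.~(\ref{diss}) give
\begin{equation}
|(\zeta,z)|^{2}\leq(\zeta,\hat{C}^{-1}\zeta)\,\chi''/\omega.
\label{schwarz}
\end{equation}
The choice $\zeta=b$ yields $\chi''/\omega\leq\eta$. Next choose
$\zeta=(\hat{C}-i\hat{B})\psi$, which is allowed because
$\bm{q}\cdot\bm{v}\,\psi$ is odd. Then $(\zeta,z)=(\psi,b)=\eta$. Since
$(\psi,\hat{B}\psi)$ is real,
$(\zeta,\hat{C}^{-1}\zeta)=\eta+(\hat{B}\psi,\hat{C}^{-1}\hat{B}\psi)$. The even
and odd parts of $\hat{B}\psi$ do not mix, so the last term equals
$\eta\omega^{2}\theta^{2}$, where
\begin{equation}
\eta\theta^{2}=(\hat{X}\psi,\hat{C}^{-1}\hat{X}\psi)
+\frac{(\hat{\bm{q}}\cdot\bm{v}\psi,\hat{C}^{-1}\hat{\bm{q}}\cdot\bm{v}\psi)}
{v_{\lambda}^{2}}.
\label{theta}
\end{equation}
Hence $\eta/(1+\omega^{2}\theta^{2})\leq\chi''/\omega\leq\eta$ at every
frequency. We insert this in Eq.~(\ref{golden}) and use the convexity of
$1/(1+x)$ on the left. With $B_{7}/B_{5}=21\pi^{2}/5$ we obtain
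\begin{equation}
\frac{\tau_{0}}{1+T^{2}/T_{*}^{2}}\leq\tau_{*}\leq\tau_{0},\qquad
k_{B}T_{*}=\frac{\hbar}{\pi}\sqrt{\frac{5}{21\,\overline{\theta^{2}}}},
\label{twosided}
\end{equation}
where $\overline{\theta^{2}}$ is the average over modes and directions with
weight $\phi_{\lambda}/v_{\lambda}^{5}$.

Equation~(\ref{twosided}) holds throughout the domain of the kinetic equation,
$q\ll k_{F}$ and $k_{B}T\ll\varepsilon_{F}$, whatever the mean free path and the
screening length. The argument is of the Kohler type \cite{kohler}; a version
with streaming terms has been used for the static resistivity \cite{lucas}.

As an example, let $\xi$ be an eigenfunction of $\hat{C}$ and $\hat{A}$ with
eigenvalues $1/\tau_{iv}$ and $F_{a}$, and let odd functions relax at a common
rate. Then
\begin{equation}
\tau_{0}=\frac{\tau_{iv}}{(1+F_{a})^{2}},\quad
\theta^{2}=\frac{\tau_{iv}^{2}}{(1+F_{a})^{2}}
+\frac{\tau_{iv}D_{\xi}}{v_{\lambda}^{2}},
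\label{model}
\end{equation}
where $D_{\xi}$ is the diffusion coefficient along $\hat{\bm{q}}$, averaged over
the valleys with weight $\xi_{l}^{2}$. For spherical valleys and $F_{a}=0$, the
diffusive response of Ref.~\cite{prunnila} is
$\chi''/\omega=\nu\phi_{\lambda}\gamma/(\gamma^{2}+\omega^{2})$ with
$\gamma=\tau_{iv}^{-1}+Dq^{2}$. It agrees with our lower bound through order
$\omega^{2}$. The coefficient of $T^{2}$ in Eq.~(\ref{twosided}) therefore
cannot be reduced.

We now turn to arbitrary disorder. Let the electrons be independent, with any
one-particle Hamiltonian $H$. It may contain intervalley scattering of any
strength, a magnetic field and leads, and its states may be extended, critical
or localized. No disorder average is taken. Here
$\nu=V^{-1}\mathrm{Tr}_{V}[-f'(H)]$ is the thermally averaged density of states
in the sample, and the phonons are taken to be isotropic.

The first line of Eq.~(\ref{golden}) now runs over one-particle levels
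$E_{a}>E_{b}$, with $p_{i}$ replaced by $f_{a}(1-f_{b})$. We use the two
identities
\begin{gather}
f_{a}(1-f_{b})=g_{a}g_{b}\,e^{-\omega_{ab}t_{0}},\notag\\
\Theta(\omega)\,\omega^{4}e^{-\omega t_{0}+i\omega s}
=\frac{12}{\pi}\int_{-\infty}^{\infty}
\frac{e^{i\omega t}\,dt}{[t_{0}+i(t-s)]^{5}},
\label{identities}
\end{gather}
where $g=\sqrt{f(1-f)}$, $t_{0}=\hbar/2k_{B}T$ and $\Theta$ is the step
function. Let $x=(\bm{r},l,\sigma)$ label position, valley and spin, and let
$\varphi_{a}(x)$ be the eigenfunctions. The squared matrix element is a sum over
two points $x,x'$ of the sample. Its phase factor is $e^{i\omega_{ab}s}$, with
$s=\hat{\bm{q}}\cdot\Delta\bm{r}/v_{\lambda}$ and
$\Delta\bm{r}=\bm{r}-\bm{r}'$. After Eq.~(\ref{identities}) is inserted, the
sums over $a$ and $b$ are unrestricted and factorize:
\begin{equation*}
\sum_{ab}g_{a}g_{b}e^{i\omega_{ab}t}
\varphi_{a}^{*}(x)\varphi_{a}(x')\varphi_{b}(x)\varphi_{b}^{*}(x')
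=|K_{t}(x,x')|^{2},
\end{equation*}
with $K_{t}=g(H)e^{-iHt/\hbar}$. This quantity is nonnegative. Unitarity and
$g^{2}=-k_{B}Tf'$ give, at every $t$,
\begin{equation}
\sum_{x,x'\in V}|K_{t}(x,x')|^{2}\leq\mathrm{Tr}_{V}\,g(H)^{2}=\nu Vk_{B}T.
\label{norm}
\end{equation}

Thus $|K_{t}|^{2}/\nu Vk_{B}T$ is a distribution of total weight at most one. It
describes an electron near the Fermi level that goes from $x'$ to $x$ in time
$t$. It is a Van Hove function in Schofield's symmetric form \cite{vanhove}.
Denoting the sum over this distribution by $\mathsf{E}_{t}$, we have the exact
expression
\begin{multline}
F(T)=\frac{6\nu k_{B}T}{\pi^{2}\rho}\sum_{\lambda}\frac{1}{v_{\lambda}^{5}}
\int_{-\infty}^{\infty}dt\\
\times\mathsf{E}_{t}\left\langle
\frac{\xi_{l}\xi_{l'}}
{[t_{0}+i(t-\hat{\bm{q}}\cdot\Delta\bm{r}/v_{\lambda})]^{5}}
\right\rangle_{\Omega}.
\label{exact}
\end{multline}
All effects of disorder and quantum interference are contained in
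$\mathsf{E}_{t}$. We can therefore bound $F$ by asking which displacement
radiates most at each time.

From Eq.~(\ref{xi}) and the Schwarz inequality, $|\xi_{l}\xi_{l'}|$ summed over
the transverse modes is at most $M_{T}=\Xi_{u}^{2}/4$. For the longitudinal mode
it is at most $M_{L}=4\Xi_{u}^{2}/9$. Measure time in units of $t_{0}$, and put
$\varsigma=|\Delta\bm{r}|/v_{\lambda}t_{0}$ and $h(u)=(1+u^{2})^{-5/2}$. The
projection $\hat{\bm{q}}\cdot\Delta\bm{r}$ is uniformly distributed. Each branch
thus contributes to the time integral in Eq.~(\ref{exact}) at most
$M_{\lambda}t_{0}^{-4}I$, where
\begin{equation}
I=\int_{-\infty}^{\infty}dt\,\mathsf{E}_{t}\,
\frac{1}{2\varsigma}\int_{t-\varsigma}^{t+\varsigma}h(u)\,du.
\label{I}
\end{equation}

We estimate $I$ as one estimates a Hardy-Littlewood maximal function
\cite{hardy}. Write $h(u)=\int_{0}^{\infty}da\,|h'(a)|\,\Theta(a-|u|)$, and
consider the fraction of $[t-\varsigma,t+\varsigma]$ that lies in $[-a,a]$. For
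$|t|\leq a$ it is at most one. For $|t|=a+u>a$ it vanishes unless
$\varsigma>u$. It then increases with $\varsigma$ up to $\varsigma=u+2a$, where
it equals $a/(u+2a)$, and decreases afterwards. Let $p(t,u)\leq 1$ be the larger
of the weights of the event $\varsigma>u$ at times $\pm t$. Then
\begin{equation}
I\leq\int_{0}^{\infty}da\,2a|h'(a)|
\left[1+\int_{0}^{\infty}\frac{p(a+u,u)}{u+2a}\,du\right].
\label{layer}
\end{equation}

In a sample of diameter $R$ we have $p=0$ for $u>u_{0}=2q_{T}R$, where
$q_{T}=k_{B}T/\hbar v_{T}$. The bracket is then at most $1+\ln(1+u_{0}/2a)$. The
weight $2a|h'(a)|$ has integral $4/3$, and the mean of $1/2a$ with this weight
is $3/4$. Concavity of the logarithm gives $I\leq\frac{4}{3}\Lambda$, with
\begin{equation}
\Lambda=1+\ln\left(1+\tfrac{3}{2}q_{T}R\right).
\label{LambdaR}
\end{equation}
Collecting the factors, we arrive at
\begin{equation}
F(T)\leq\frac{128}{\pi^{2}}\,\frac{\nu\,\Xi_{u}^{2}}{\rho\hbar^{4}}
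\left(\frac{1}{4v_{T}^{5}}+\frac{4}{9v_{L}^{5}}\right)\Lambda\,(k_{B}T)^{5}.
\label{ceiling}
\end{equation}
For the sound velocities of Si, $v_{T}=4700$ m/s and $v_{L}=9200$ m/s, this
reads
\begin{equation}
\tau_{*}\leq 4.1\,\Lambda\,\frac{\hbar}{k_{B}T}.
\label{tauceiling}
\end{equation}

Equation~(\ref{ceiling}) holds for every realization of the disorder, in bulk
samples, films, wires and dots. The only electronic property it contains is the
density of states. This too cancels from the cooling rate, which we define as
$1/\tau_{\epsilon}=F/[\pi^{2}\nu(k_{B}T)^{2}/6]$. With $\Xi_{u}=9.0$ eV and
$\rho=2330$ kg/m$^{3}$ we find
$1/\tau_{\epsilon}\leq 1.8\times 10^{10}\Lambda\,(T/1\,\mathrm{K})^{3}$ s$^{-1}$.
The growth $1/\tau_{\epsilon}\propto\tau_{iv}T^{4}$ of Ref.~\cite{source} thus
has an absolute limit, set by the lattice and by $\Xi_{u}$.

The sample size drops out if the electrons spread at most diffusively. Suppose
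that, in ordinary units,
\begin{equation}
\mathsf{E}_{t}|\Delta\bm{r}|^{2}\leq 6D(|t|+t_{0})
\label{diffusive}
\end{equation}
for some $D$. This is the expected behavior of a dirty metal, a critical system
and an Anderson insulator; here it is a hypothesis. Chebyshev's inequality gives
$p(a+u,u)\leq\kappa(a+u+1)/u^{2}$, with $\kappa=12Dk_{B}T/\hbar v_{T}^{2}$. We
use this in Eq.~(\ref{layer}) for $u>u_{0}=\kappa+\sqrt{\kappa}$, and $p\leq 1$
for smaller $u$. The range $u>u_{0}$ contributes at most
$\kappa/u_{0}+\kappa/2u_{0}^{2}\leq 1$ to the bracket. Hence
Eqs.~(\ref{ceiling}) and (\ref{tauceiling}) also hold with
\begin{equation}
\Lambda=2+\ln\left[1+\tfrac{3}{4}\left(\kappa+\sqrt{\kappa}\right)\right].
\label{LambdaD}
\end{equation}
If $\nu$ and $D$ stay bounded as $T\rightarrow 0$, then $F=O(T^{5})$ uniformly
in the sample size. Neither multifractality nor localization can then bring the
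asymptotic exponent below five, and a $T^{4}$ law can only be an intermediate
regime.

Without such a hypothesis the logarithm in Eq.~(\ref{LambdaR}) is necessary. It
is produced by an electron that keeps pace with its own sound wave. To show this
we borrow the use of Brownian paths from Montgomery-Smith's counterexample to
endpoint Strichartz estimates for the wave equation \cite{montgomery,tao}. Let
every valley carry the same chiral channel, $H=\mu-i\hbar\,\partial/\partial s$,
laid along the curve $\bm{r}(s)=v_{T}s\,\bm{n}+\bm{\beta}(s)$. Here $\bm{\beta}$
is a Brownian path normal to $\bm{n}$, with diffusion coefficient
$D_{0}=\hbar v_{T}^{2}/k_{B}T$. The sample is the stretch $0<s<t_{R}$. The
eigenstates are plane waves in $s$, which gives
\begin{equation*}
\frac{\chi''}{\omega}=\nu\phi_{\lambda}\frac{|J|^{2}}{2t_{R}},\qquad
J=\int_{0}^{t_{R}}ds\,e^{i\omega s-i\bm{q}\cdot\bm{r}(s)}.
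\end{equation*}
For a transverse phonon at an angle $\vartheta$ to $\bm{n}$, the mean of
$|J|^{2}/2t_{R}$ over paths is
\begin{equation}
\mathrm{Re}\left[\frac{1}{\Gamma}
-\frac{1-e^{-\Gamma t_{R}}}{\Gamma^{2}t_{R}}\right],
\label{brown}
\end{equation}
where $\Gamma=D_{0}q^{2}\sin^{2}\vartheta-i\omega(1-\cos\vartheta)$.

Take $1\leq\hbar\omega/k_{B}T\leq 2$ and $\vartheta\leq\pi/2$. Then
$1\leq D_{0}q^{2}/\omega\leq 2$ and $1-\cos\vartheta\leq\sin^{2}\vartheta$, so
$\mathrm{Re}\,\Gamma^{-1}\geq 2/(5\omega\sin^{2}\vartheta)$. The second term of
Eq.~(\ref{brown}) is at most half of this lower bound when
$\sin^{2}\vartheta\geq 10/\omega t_{R}$. All other phonons contribute
nonnegative amounts. Choose $\bm{n}$ so that the transverse coupling is nonzero
along it, for example $[110]$ in Si. The angular integral
$\int d\vartheta/\sin\vartheta$ then shows that the mean of $\tau_{*}$ exceeds a
constant times $(\hbar/k_{B}T)\ln(k_{B}Tt_{R}/\hbar)$ for large $t_{R}$. The
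mean diameter is $v_{T}t_{R}+O(\sqrt{D_{0}t_{R}})$, and $\Lambda$ is concave in
$R$. Some paths therefore reach Eq.~(\ref{ceiling}) to within a factor that is
independent of $T$ and $R$.

With interactions the positive distribution is lost, but a weaker ceiling
survives. Give each transition with $E_{i}>E_{j}$ the weight
$W_{ij}=(p_{j}-p_{i})/V\hbar\omega_{ij}$. The static susceptibility to a valley
potential $U_{l}(\bm{r})$, without its Curie part, is
\begin{equation*}
\chi[U]=\sum_{E_{i}>E_{j}}W_{ij}\left(|\langle j|\hat{U}^{\dagger}|i\rangle|^{2}
+|\langle j|\hat{U}|i\rangle|^{2}\right).
\end{equation*}
Let $\bar{\chi}$ be the smallest constant such that
$\chi[U]\leq\bar{\chi}\max_{\bm{r}}L^{-1}\sum_{l}|U_{l}|^{2}$ whenever
$\sum_{l}U_{l}=0$. For fixed $\hat{\bm{q}}$, let $m_{ij}(\omega)$ be the matrix
element in Eq.~(\ref{golden}) at $q=\omega/v_{\lambda}$, and put
$G(\omega)=\omega^{5}N(\omega)$. Since $p_{i}=(p_{j}-p_{i})N(\omega_{ij})$,
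\begin{equation*}
F=\frac{\hbar}{2\pi\rho}\sum_{\lambda}\Big\langle v_{\lambda}^{-5}
\sum_{E_{i}>E_{j}}W_{ij}\,G(\omega_{ij})|m_{ij}(\omega_{ij})|^{2}
\Big\rangle_{\Omega}.
\end{equation*}
The function $G|m|^{2}$ vanishes at zero and at infinity, so its values are
bounded by half of its total variation:
\begin{equation}
G|m|^{2}\leq\int_{0}^{\infty}d\omega
\left(\tfrac{1}{2}|G'||m|^{2}+G|m||m'|\right).
\label{variation}
\end{equation}

Choose the origin so that $|\hat{\bm{q}}\cdot\bm{r}|\leq R/2$ in the sample.
Then $m'$ is the matrix element of a potential that is smaller than $U$ by at
least a factor $R/2v_{\lambda}$. Reversing $\hat{\bm{q}}$ conjugates $U$ up to a
sign. After averaging over $\pm\hat{\bm{q}}$ we therefore have
$\sum W|m|^{2}\leq\bar{\chi}\phi_{\lambda}/2$ and
$\sum W|m'|^{2}\leq(R/2v_{\lambda})^{2}\bar{\chi}\phi_{\lambda}/2$ at each
$\omega$. By the Schwarz inequality, the sum over transitions in $F$ is at most
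$\frac{1}{2}\bar{\chi}\phi_{\lambda}[\max G+(R/2v_{\lambda})\int G\,d\omega]$.
The maximum of $x^{5}/(e^{x}-1)$ is $21.20$, at $x=4.965$. Comparison with
Eq.~(\ref{def}) yields
\begin{equation}
\tau_{*}\leq\frac{\bar{\chi}}{\nu}
\left(0.273\,\frac{\hbar}{k_{B}T}+\frac{\pi R}{4v_{\min}}\right),
\label{interacting}
\end{equation}
where $v_{\min}$ is the lowest sound velocity.

This bound is valid for any interaction and disorder. It uses a static sum rule
to limit emission, in the spirit of Purcell \cite{purcell}. Its first
coefficient is optimal. Take a pointlike donor whose symmetric valley state lies
$4.965\,k_{B}T$ below the other $L-1$ states. Then $R=0$, all the weight
$W_{ij}$ sits at the maximum of $G$, and every step above is an equality.

\begin{table}[t]
\caption{Equation~(\ref{twosided}) applied to the n$^{+}$ Si samples of
Ref.~\cite{source}, with $\tau_{iv}=50$ fs and $F_{a}=0$. The electron density
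is $n$. The last three columns are lower bounds, and $\tau_{*}/\tau_{iv}$ never
exceeds one.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccccc}
sample & $n$ & $D$ & $T_{*}$ & \multicolumn{2}{c}{$\tau_{*}/\tau_{iv}$}\\
 & ($10^{25}$ m$^{-3}$) & (cm$^{2}$/s) & (K) & 0.3 K & 0.6 K\\ \hline
A & 3.5 & 4.2 & 1.21 & 0.94 & 0.80\\
F & 6.7 & 5.6 & 1.05 & 0.92 & 0.75\\
G & 12.0 & 5.7 & 1.04 & 0.92 & 0.75\\
H & 16.0 & 6.0 & 1.01 & 0.92 & 0.74
\end{tabular}
\end{ruledtabular}
\end{table}

We next apply Eq.~(\ref{twosided}) to the published samples of
Ref.~\cite{source}. Let $D_{\parallel}$ and $D_{\perp}$ be the diffusion
coefficients along and across a valley axis. With the angular weights given
below Eq.~(\ref{def}), $D_{\xi}$ averages to $(4D_{\perp}+3D_{\parallel})/7$ for
transverse phonons and to $(10D_{\perp}+11D_{\parallel})/21$ for longitudinal
ones. In Si $D_{\perp}>D_{\parallel}$, so both are smaller than
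$D=(2D_{\perp}+D_{\parallel})/3$. For $F_{a}=0$ this gives
$\overline{\theta^{2}}\leq\tau_{iv}^{2}+D\tau_{iv}/v_{T}^{2}$. We obtain $D$ from
the reported resistivities by the Einstein relation, with the density of states
mass $0.322m_{e}$. For illustration we use $\tau_{iv}=50$ fs in all samples,
the value that Ref.~\cite{source} infers from ultrasonic data at
$n=2\times 10^{25}$ m$^{-3}$.

The results are listed in Table~\ref{table}. Within kinetic theory the $T^{6}$
law is correct to 8\% at 0.3 K. The scale $T_{*}$ is close to 1 K, compared with
the crossover estimate of about 5 K in Ref.~\cite{source}. The difference arises
because the phonons that carry the heat have $\hbar\omega\approx 6k_{B}T$. These
samples lie far below the ceiling (\ref{tauceiling}), which becomes relevant
when valley relaxation and diffusion are both slow. We have not calculated the
quantum corrections at $k_{F}\ell\approx 3.6$, so the density dependence of the
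scattering time found in Ref.~\cite{source} remains unexplained.

The ceiling also extends to holes, for which the valley rate equation is not
available. If the local coupling is a matrix $\hat{\xi}$ in band and spin
indices, then $\xi_{l}\xi_{l'}|K_{t}|^{2}$ is replaced by
$\mathrm{tr}(K_{t}^{\dagger}\hat{\xi}K_{t}\hat{\xi})$, with the trace over these
indices. Its modulus is at most
$\|\hat{\xi}\|^{2}\,\mathrm{tr}(K_{t}^{\dagger}K_{t})$. The proof is unchanged,
with $M_{T}$ and $M_{L}$ equal to the maxima over $\hat{\bm{q}}$ of
$\|\hat{\xi}\|^{2}$ summed over the polarizations of each branch. For the shear
coupling of a $\Gamma_{8}$ valence band in the spherical approximation
\cite{bir}, with deformation potential $b_{v}$, one has $M_{T}=3b_{v}^{2}/2$ and
$M_{L}=b_{v}^{2}$. These replace $\Xi_{u}^{2}/4$ and $4\Xi_{u}^{2}/9$ in
Eq.~(\ref{ceiling}).

In summary, the $T^{6}$ law of intervalley e-ph energy relaxation is an upper
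bound throughout kinetic theory, and we have given a matching lower bound
[Eq.~(\ref{twosided})]. For independent electrons with arbitrary disorder the
energy flow rate has the exact form (\ref{exact}) and obeys a $T^{5}$ ceiling
[Eq.~(\ref{ceiling})], whose dependence on temperature and sample size is
optimal. With arbitrary interactions it is limited by the static valley
susceptibility and the sound transit time [Eq.~(\ref{interacting})].

\end{document}
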